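\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Liouv}{\mu_{\mathrm{Liouv}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}

\title[Magnetic eigenfunctions at the critical energy]{A short proof of polynomial equidistribution for magnetic eigenfunctions at the critical energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a constant magnetic field on a closed hyperbolic surface, Charles and Lefeuvre proved that eigenfunctions of the magnetic Laplacian near the critical energy equidistribute in phase space at a polynomial rate. We give a short proof of their theorem, in which a computation with raising and lowering operators replaces the pseudodifferential calculus and the long-time Egorov theorem. The argument gives a larger exponent and needs fewer derivatives of the observable.
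\end{abstract}

\maketitle

\section{Introduction}

The main result of Charles and Lefeuvre in \cite{CL}, their Theorem 1.2, is a quantitative form of Quantum Unique Ergodicity for magnetic Laplacians at the critical energy. This note gives a simpler proof of it, in the stronger form of Theorem \ref{theorem:main} below. Apart from elementary geometry and Fourier analysis, the only result we quote is Burger's estimate on horocycle averages, which is also quoted in \cite{CL}.

\subsection{Setting}

Throughout, $(\Sigma,g)$ is a closed, connected, oriented surface of curvature $-1$. We fix a Hermitian line bundle $L\to\Sigma$ and a unitary connection $\nabla$ of curvature $-iB\vol$, with $B>0$ constant. For $k\geq1$, the magnetic Laplacian on sections of $L^k:=L^{\otimes k}$ is $\Delta_k:=\frac12\nabla^*\nabla$. Put
\[
p(x,\xi):=\tfrac12|\xi|^2,\qquad E_c:=\tfrac12B^2,\qquad S_c^*\Sigma:=\{p=E_c\}\subset T^*\Sigma.
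\]
We consider eigenfunctions
\begin{equation}\label{eq:eigen}
k^{-2}\Delta_ku=(E_c+\eps)u,\qquad u\in C^\infty(\Sigma,L^k),\quad\|u\|_{L^2}=1.
\end{equation}

Observables $a\in C_c^\infty(T^*\Sigma)$ are quantized as in \cite[\S3.1]{CL}:
\begin{equation}\label{eq:op}
\Op_k(a)u(x):=\Big(\frac{k}{2\pi}\Big)^2\int_\Sigma\int_{T_x^*\Sigma}e^{-ik\xi(\exp_x^{-1}y)}a(x,\xi)\,\chi(x,y)\,\tau_{y\to x}u(y)\dd\xi\dd y.
\end{equation}
Here $\tau_{y\to x}$ is parallel transport along the shortest geodesic. The smooth cutoff $\chi$ equals $1$ near the diagonal and is supported in $\{d(x,y)<\iota\}$, where $\iota$ is the injectivity radius. The prefactor is the one that makes $a$ the principal symbol, as in \cite[\S2.1]{ChaL}.

\subsection{Main result}

Fix $\theta\in(0,1/2)$ with $\theta(1-\theta)\leq\lambda_1(\Sigma)$, the smallest positive eigenvalue of the Laplace--Beltrami operator. Let $\Liouv$ be the Liouville probability measure.

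\begin{theorem}[Polynomial equidistribution at the critical energy]\label{theorem:main}
There is $C>0$ such that, for all $k\geq1$ and $\eps\in\R$, all solutions $u$ of \eqref{eq:eigen}, and all $a\in C^\infty(T^*\Sigma)$ supported in $\{p\leq10E_c\}$,
\[
\left|\langle\Op_k(a)u,u\rangle_{L^2}-\int_{S_c^*\Sigma}a\dd\Liouv\right|\leq C\big(k^{-1}+|\eps|\big)^{\theta/9}\|a\|_{C^5(T^*\Sigma)}.
\]
\end{theorem}

The hypothesis of \cite[Theorem 1.2]{CL}, as spelled out in \cite[\S5.3]{CL}, is that $\eps=\bigo(k^{-\ell})$ for some $\ell>0$. Our remainder is then
\[
\bigo\big(k^{-\theta\min(\ell,1)/9}\|a\|_{C^5}\big),
\]
which implies the bound $\bigo(k^{-\theta\min(\ell,1/15)/4100}\|a\|_{C^{17}})$ obtained there.

The proof takes place on the unit tangent bundle $S\Sigma$. Raising and lowering $u$ produces orthogonal sections $(e_m)_{m\in\Z}$ over $S\Sigma$, and we study the distribution $\nu(f)=\sum_m\langle fe_m,e_0\rangle$. The Leibniz rule shows that, up to small errors, $\nu$ is invariant under a horocycle flow and bounded by the sup norm. Burger's estimate then forces $\nu$ to be close to $\Liouv$. Fourier inversion relates $\nu$ to $\Op_k$.

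\subsection{Literature}

The qualitative statement goes back to Zelditch \cite{Zelditch-92}. The proof of the polynomial rate in \cite{CL} is surveyed in \cite{Lefeuvre}, and the result is applied to $L^\infty$ bounds in \cite{ChaL}. That proof propagates symbols on $T^*\Sigma$, where the magnetic flow is hyperbolic at every energy above $E_c$. It therefore needs derivative bounds for the flow that are uniform across $E_c$, and cutoffs to shrinking energy windows. It also needs product, commutator, Calder\'on--Vaillancourt and Egorov estimates with explicit numbers of derivatives. None of these is used here. We do keep from \cite{CL} the idea of averaging over a polynomially long time and applying Burger's theorem \cite{Burger}.

The distribution $\nu$ is the magnetic analogue of Zelditch's microlocal lift \cite{Zelditch-87}. The use of Fej\'er sums to prove that this lift is almost positive is due to Wolpert \cite{Wolpert}; see also Lindenstrauss \cite{Lindenstrauss}. The raising and lowering operators are those of Maass, written in the manner of Guillemin and Kazhdan \cite{GK}. Our contribution is to make these classical arguments quantitative at the critical energy, and to compare the lift directly with \eqref{eq:op}.

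Without a magnetic field, Han \cite{Han} has combined almost positivity of the lift with effective equidistribution of horocycles, to obtain a criterion for Quantum Unique Ergodicity with a rate. For rates on the torus, see \cite{MR,MoR}.

\subsection{Organization of the paper}

In \S\ref{section:background}, we collect what is needed about $S\Sigma$ and rewrite \eqref{eq:op} in polar coordinates. The lift $\nu$ is constructed and estimated in \S\ref{section:lift}. Theorem \ref{theorem:main} is deduced in \S\ref{section:proof}.

\section{Background}\label{section:background}

From now on, $u$ and $a$ are as in Theorem \ref{theorem:main}, and
\[
h:=k^{-1},\qquad\kappa:=kB,\qquad\delta:=h+|\eps|.
\]
All constants depend only on $\Sigma$, $B$, $\chi$ and $\theta$. Inner products are linear in the first variable, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Dynamics on the unit tangent bundle}

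On $S\Sigma$, let $X$ generate the geodesic flow $\varphi_t$, let $V$ generate the fiberwise rotations $R_\phi$, and set $X_\perp:=[V,X]$. These three vector fields form a frame, preserve $\Liouv$, and satisfy the classical structure equations
\begin{equation}\label{eq:structure}
[V,X]=X_\perp,\qquad[V,X_\perp]=-X,\qquad[X,X_\perp]=-V.
\end{equation}
The orbits of $X$ and $X_\perp$ through $(x,v)$ project to the geodesics with initial velocities $v$ and $R_{\pi/2}v$.

Let $\Phi_t$ be the flow of $U:=X-V$, and write $\langle f\rangle_T:=\frac1T\int_0^Tf\circ\Phi_t\dd t$. A quarter turn in the fibers preserves $\Liouv$ and conjugates $U$ to the horocyclic vector field $X_\perp-V$. So Burger's theorem applies to $\Phi_t$.

\begin{theorem}[Burger \cite{Burger}]\label{theorem:burger}
For all $T\geq1$ and all $f\in C^\infty(S\Sigma)$ with $\int f\dd\Liouv=0$,
\[
\|\langle f\rangle_T\|_{C^0}\leq CT^{-\theta}\|f\|_{H^3}.
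\]
\end{theorem}

By \eqref{eq:structure}, $[U,V]=-X_\perp$ and $[U,X_\perp]=U$. Hence $(\operatorname{ad}U)^3Z=0$ for $Z\in\{X,X_\perp,V\}$, and
\[
Z(f\circ\Phi_t)=(Z_tf)\circ\Phi_t,\qquad Z_t:=Z-t[U,Z]+\tfrac12t^2[U,[U,Z]].
\]
The coefficients of $Z_t$ in the frame are constant on $S\Sigma$, so iterating gives
\begin{equation}\label{eq:growth}
\|f\circ\Phi_t\|_{C^n}\leq C_n(1+|t|)^{2n}\|f\|_{C^n}.
\end{equation}

\subsection{The quantization in polar coordinates}

Pull back $L^k$ and its connection by the projection $\pi:S\Sigma\to\Sigma$. Give $S\Sigma$ the measure $\dd x\dd v/2\pi$, so that $e_0:=\pi^*u$ has norm $1$. For a section $w$ of $\pi^*L^k$, let $G_tw(z)$ be the parallel transport of $w(\varphi_tz)$ back to $z$ along the orbit. Then $G_t$ is a unitary group, and $\partial_tG_tw=G_t\nabla_Xw$ for smooth $w$. For $0\leq t<\iota$ and $y=\exp_x(tv)$, we have $G_te_0(x,v)=\tau_{y\to x}u(y)$.

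For $s,t\geq0$, define functions on $S\Sigma$ by
\[
\hat a_s(x,v):=\frac1{(2\pi)^2}\int_{T_x^*\Sigma}e^{-is\xi(v)}a(x,\xi)\dd\xi,\qquad
\rho_t(x,v):=\mathbf 1_{t<\iota}\,\chi(x,\exp_x(tv))\frac{\sinh t}{t}.
\]
Integration by parts in $\xi$, and the fact that $\chi=1$ near the diagonal, give
\begin{equation}\label{eq:decay}
\|\hat a_s\|_{C^0}\leq C(1+s)^{-5}\|a\|_{C^5},\qquad\|\rho_t-1\|_{C^0}\leq C\min(1,t).
\end{equation}
The area element in polar coordinates is $\sinh t\dd t\dd v$. Substituting $y=\exp_x(hsv)$ in \eqref{eq:op} therefore yields
\begin{equation}\label{eq:polar}
\langle\Op_k(a)u,u\rangle=2\pi\int_0^\infty\langle\hat a_s\,\rho_{hs}\,G_{hs}e_0,e_0\rangle\,s\dd s.
\end{equation}
In particular $|\langle\Op_k(a)u,u\rangle|\leq C\|a\|_{C^5}$. This proves Theorem \ref{theorem:main} when $\delta$ is bounded below. \emph{We may thus assume that $\delta$ is smaller than a constant depending only on $B$.}

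\section{The microlocal lift}\label{section:lift}

This section has three steps:
\begin{itemize}
\item in \S\ref{ssection:ladder}, we construct the sections $e_m$;
\item in \S\ref{ssection:invariance}, we define $\nu$ and prove that it is almost invariant and almost bounded by the sup norm;
\item in \S\ref{ssection:comparison}, we compare $\nu$ with \eqref{eq:polar}.
\end{itemize}

\subsection{Raising and lowering}\label{ssection:ladder}

On smooth sections of $\pi^*L^k$, set
\[
N:=-i\nabla_V,\qquad\eta_\pm:=-i\nabla_X\mp\nabla_{X_\perp}.
\]
Then $N$ is symmetric and $\eta_-$ is the formal adjoint of $\eta_+$. The curvature $-i\kappa\,\pi^*\vol$ changes only the last relation in \eqref{eq:structure}, which becomes $[\nabla_X,\nabla_{X_\perp}]=-\nabla_V-i\kappa$. Consequently,
\begin{equation}\label{eq:algebra}
[N,\eta_\pm]=\pm\eta_\pm,\qquad\eta_\pm\eta_\mp=-\nabla_X^2-\nabla_{X_\perp}^2\mp(N+\kappa).
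\end{equation}
Starting from $e_0$, define recursively, with the convention $0/0=0$,
\begin{align*}
c_m&:=\|\eta_+e_{m-1}\|,& e_m&:=\eta_+e_{m-1}/c_m&&(m\geq1),\\
c_m&:=\|\eta_-e_m\|,& e_{m-1}&:=\eta_-e_m/c_m&&(m\leq0).
\end{align*}
Since $Ne_m=me_m$, the nonzero $e_m$ are orthonormal. The closeness of the energy to $E_c$ enters through the next lemma, which says that $m\mapsto c_m$ has slope close to $1$.

\begin{lemma}\label{lemma:ladder}
For all $m\in\Z$,
\begin{equation}\label{eq:ladder}
\eta_+e_{m-1}=c_me_m,\qquad\eta_-e_m=c_me_{m-1}.
\end{equation}
For $j\geq0$, we have $\|e_j\|=1$ and $c_j\geq\kappa/2$. Moreover, for $j\geq0$ and $m\in\Z$,
\begin{gather}
c_m=c_j+(m-j)+r_{m,j},\qquad|r_{m,j}|\leq C\min\big(|m-j|,\ \delta|m-j|^2\big),\label{eq:slope}\\
|hc_m-B|\leq C\delta(1+|m|).\label{eq:size}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:algebra}, the Casimir operator
\[
Q:=\eta_+\eta_--(N+\kappa-\tfrac12)^2=\eta_-\eta_+-(N+\kappa+\tfrac12)^2
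\]
commutes with $\eta_\pm$. Equation \eqref{eq:eigen} reads $-(\nabla_X^2+\nabla_{X_\perp}^2)e_0=(\kappa^2+2k^2\eps)e_0$. Thus $Qe_0=\sigma e_0$ with $\sigma:=2k^2\eps-\frac14$, and so $Qe_m=\sigma e_m$ for all $m$. Setting $q(t):=(t+\kappa-\frac12)^2+\sigma$, we get
\[
\eta_+\eta_-e_m=q(m)e_m,\qquad\eta_-\eta_+e_{m-1}=q(m)e_{m-1}.
\]
Hence $c_m^2$ equals $q(m)\|e_{m-1}\|^2$ for $m\geq1$, and $q(m)\|e_m\|^2$ for $m\leq0$. In particular, either $c_m=0$ or $c_m^2=q(m)$, and \eqref{eq:ladder} follows in both cases.

Recall that $\delta$ is small, so $\kappa$ is large, and note that $|\sigma|\leq2k^2\delta$. For $t\geq-\kappa/2$, we have $t+\kappa-\frac12\geq\kappa/3$. Therefore $q(t)>0$ and
\[
\sqrt{q(t)}=(t+\kappa-\tfrac12)(1+\bigo(\delta)),\qquad(\sqrt q\,)'(t)=1+\bigo(\delta).
\]
By induction from $m=0$ in both directions, $\|e_m\|=1$ and $c_m=\sqrt{q(m)}$ for all $m\geq-\kappa/2$. This gives $c_j\geq\kappa/2$ and $hc_0=B+\bigo(\delta)$. It also gives $|r_{m,j}|\leq C\delta|m-j|$ for $m\geq-\kappa/2$.

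If $m<-\kappa/2$, then $|m-j|=|m|+j\geq\kappa/2$. The crude bound $c_n\leq|q(n)|^{1/2}\leq C(k+|n|)$ then gives $|r_{m,j}|\leq C|m-j|\leq C'h|m-j|^2$. This proves \eqref{eq:slope}, and the case $j=0$ implies \eqref{eq:size}.
\end{proof}

\subsection{Invariance and sup norm bound}\label{ssection:invariance}

For $f\in C^\infty(S\Sigma)$, put $f_{m,j}:=\langle fe_m,e_j\rangle$. We let $N$ and $\eta_\pm$ act on functions as the vector fields $-iV$ and $-iX\mp X_\perp$. The Leibniz rule and \eqref{eq:ladder} give
\begin{align}
(Nf)_{m,j}&=(j-m)f_{m,j},\label{eq:N}\\
(\eta_+f)_{m-1,j}&=c_jf_{m-1,j-1}-c_mf_{m,j},\label{eq:plus}\\
(\eta_-f)_{m,j-1}&=c_jf_{m,j}-c_mf_{m-1,j-1}.\label{eq:minus}
\end{align}
By \eqref{eq:N} and Bessel's inequality, $\sum_m|m-j|^{2n}|f_{m,j}|^2\leq\|V^nf\|_{C^0}^2$ for all $n\geq0$. By Cauchy--Schwarz, for $n=0,1,2$ and $M\geq1$,
\begin{equation}\label{eq:bessel}
\sum_m|m-j|^n|f_{m,j}|\leq C\|f\|_{C^{n+1}},\qquad\sum_{m:\,|m-j|\geq M}|f_{m,j}|\leq CM^{-3/2}\|f\|_{C^2}.
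\end{equation}
We may therefore define
\[
\nu_j(f):=\sum_{m\in\Z}f_{m,j},\qquad\nu:=\nu_0.
\]
These distributions satisfy $|\nu_j(f)|\leq C\|f\|_{C^1}$ and $\nu(1)=1$.

\begin{proposition}\label{proposition:lift}
For all $f\in C^\infty(S\Sigma)$,
\begin{align}
|\nu(Uf)|&\leq C\delta\|f\|_{C^3},\label{eq:invariance}\\
|\nu(f)|&\leq\|f\|_{C^0}+Ch^{1/2}\|f\|_{C^2}.\label{eq:sup}
\end{align}
\end{proposition}

\begin{proof}
Let $j\geq1$. Insert \eqref{eq:slope} in \eqref{eq:plus} and \eqref{eq:minus}, use \eqref{eq:N}, and sum over $m$:
\begin{align}
\nu_j\big((\eta_+-N)f\big)&=c_j\big(\nu_{j-1}(f)-\nu_j(f)\big)-\sum_mr_{m,j}f_{m,j},\label{eq:key1}\\
\nu_{j-1}\big((\eta_--N)f\big)&=c_j\big(\nu_j(f)-\nu_{j-1}(f)\big)-\sum_mr_{m,j}f_{m-1,j-1}.\label{eq:key2}
\end{align}
By \eqref{eq:slope} and \eqref{eq:bessel}, each of the two sums is both $\bigo(\|f\|_{C^2})$ and $\bigo(\delta\|f\|_{C^3})$. Dividing \eqref{eq:key1} by $c_j\geq\kappa/2$, we obtain
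\begin{equation}\label{eq:shift}
|\nu_j(f)-\nu_{j-1}(f)|\leq Ch\|f\|_{C^2}.
\end{equation}

Now add \eqref{eq:key1} and \eqref{eq:key2} for $j=1$. The terms containing $c_1$ cancel. By \eqref{eq:shift}, replacing $\nu_1$ by $\nu$ on the left costs $\bigo(h\|f\|_{C^3})$. Since $\eta_++\eta_--2N=-2iU$ on functions, this proves \eqref{eq:invariance}.

For \eqref{eq:sup}, take $J\geq1$ and $w:=e_0+\dots+e_{J-1}$. By \eqref{eq:shift}, and then by the second bound in \eqref{eq:bessel} with $M=\min(j+1,J-j)$,
\[
J\nu(f)=\sum_{j=0}^{J-1}\nu_j(f)+\bigo\big(J^2h\|f\|_{C^2}\big)=\sum_{j,m=0}^{J-1}f_{m,j}+\bigo\big((1+J^2h)\|f\|_{C^2}\big).
\]
The last sum equals $\langle fw,w\rangle$, whose modulus is at most $J\|f\|_{C^0}$. Divide by $J$ and choose $J=\lceil h^{-1/2}\rceil$.
\end{proof}

\subsection{Comparison with the quantization}\label{ssection:comparison}

The map $(x,v)\mapsto(x,Bg_x(v,\cdot))$ identifies $S\Sigma$ with $S_c^*\Sigma$ and matches their Liouville measures. Let $a^c\in C^\infty(S\Sigma)$ be the pullback of $a$ by this map.

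\begin{proposition}\label{proposition:comparison}
We have $|\langle\Op_k(a)u,u\rangle-\nu(a^c)|\leq C\delta\|a\|_{C^5}$.
\end{proposition}

\begin{proof}
Expand $e^{iBs\cos\phi}=\sum_m\gamma_m(s)e^{im\phi}$. Differentiation in $s$ and Parseval's identity give
\[
\gamma_m'=\tfrac{iB}2(\gamma_{m-1}+\gamma_{m+1}),\qquad\sum_m|\gamma_m(s)|^2=1,\qquad\sum_mm^2|\gamma_m(s)|^2=\tfrac12B^2s^2.
\]
Set $w_s:=\sum_m\gamma_m(s)e_m$, so that $w_0=e_0$. The $\gamma_m$ decay rapidly in $m$, locally uniformly in $s$, so we may differentiate term by term. From $\nabla_X=\frac i2(\eta_++\eta_-)$ and \eqref{eq:ladder}, we get
\[
\partial_s(G_{-hs}w_s)=\frac i2\,G_{-hs}\sum_m\gamma_m(s)\Big((B-hc_{m+1})e_{m+1}+(B-hc_m)e_{m-1}\Big).
\]
By \eqref{eq:size} and orthogonality, this has norm at most $C\delta(1+s)$. Integrating in $s$ and using the bound \eqref{eq:decay} on $\rho_{hs}-1$, we find
\[
\|\rho_{hs}G_{hs}e_0-w_s\|\leq C\delta(1+s)^2.
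\]
Insert this in \eqref{eq:polar}. The decay \eqref{eq:decay} of $\hat a_s$ gives
\begin{equation}\label{eq:series}
\langle\Op_k(a)u,u\rangle=\sum_m2\pi\int_0^\infty\gamma_m(s)\,(\hat a_s)_{m,0}\,s\dd s+\bigo(\delta\|a\|_{C^5}).
\end{equation}
The sum and the integral can be exchanged because $\sum_m|\gamma_m(s)(\hat a_s)_{m,0}|\leq\|\hat a_s\|_{C^0}$.

On the other hand, Fourier inversion on $T_x\Sigma$, written in polar coordinates, reads
\[
a^c=\int_0^\infty\int_0^{2\pi}e^{iBs\cos\phi}\,(\hat a_s\circ R_\phi)\dd\phi\;s\dd s.
\]
By \eqref{eq:N}, $(f\circ R_\phi)_{m,0}=e^{-im\phi}f_{m,0}$ for every smooth $f$. So the $m$-th term of the series in \eqref{eq:series} is exactly $(a^c)_{m,0}$, and the series sums to $\nu(a^c)$.
\end{proof}

\section{Proof of the main result}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $f:=a^c-\int a^c\dd\Liouv$. Since $\nu(1)=1$, Proposition \ref{proposition:comparison} reduces the theorem to the bound $|\nu(f)|\leq C\delta^{\theta/9}\|f\|_{C^3}$.

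For $T\geq1$, an integration by parts in $t$ shows that
\[
f=\langle f\rangle_T-Ub_T,\qquad b_T:=\int_0^T\Big(1-\frac tT\Big)f\circ\Phi_t\dd t.
\]
Apply \eqref{eq:sup} to $\langle f\rangle_T$ and \eqref{eq:invariance} to $b_T$. Then Theorem \ref{theorem:burger} and \eqref{eq:growth} give
\begin{align*}
|\nu(f)|&\leq\|\langle f\rangle_T\|_{C^0}+Ch^{1/2}\|\langle f\rangle_T\|_{C^2}+C\delta\|b_T\|_{C^3}\\
&\leq C\big(T^{-\theta}+\delta^{1/2}T^4+\delta T^7\big)\|f\|_{C^3}.
\end{align*}
For $T=\delta^{-1/9}$, the three terms are $\delta^{\theta/9}$, $\delta^{1/18}$ and $\delta^{2/9}$. As $\theta<1/2$, the first is the largest, and the theorem follows.
\end{proof}

\end{document}
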